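\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\ddj{\dot\Delta_j}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title[Lam\'e system with a rough density]{A short proof of Gaussian bounds and maximal $L^1$ regularity for the Lam\'e system with a rough density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B65; 35K08; 47D06.}
\keywords{Heat kernel, Maximal regularity, Lam\'e system, Pressureless flow.}

\begin{document}

\begin{abstract}
In dimensions two and three, H.~Xu proved Gaussian $C^{1,\gamma}$ bounds for the fundamental matrix of a parabolic Lam\'e system with a bounded measurable density, and deduced maximal $L^1$ regularity in homogeneous Besov spaces. We give short proofs of both theorems, valid in every dimension $n\ge2$. All the kernel bounds come from one interpolation between an unweighted smoothing estimate and the basic $L^2$ off-diagonal estimate. Maximal regularity, for indices of either sign, comes from one dyadic sum and needs no abstract extrapolation theory.
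\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous fluid without pressure satisfy
\begin{equation}\label{flow}
\partial_t\rho+\divg(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)-\cL u=0
\end{equation}
in $(0,\infty)\times\R^n$, where
\[
\cL=\mu\Delta+(\lambda+\mu)\nabla\divg,\qquad \mu>0,\quad \nu:=\lambda+2\mu>0,
\]
is the Lam\'e operator. The Laplacian is the case $\mu=1$, $\lambda=-1$. In Lagrangian coordinates (see \cite{DM,Dan14}) the density is frozen at its initial value, and the linear part of \eqref{flow} becomes
\begin{equation}\label{linear}
\rho(x)\partial_tu-\cL u=f,\qquad u(0)=u_0.
\end{equation}
The change of coordinates is controlled by $\int_0^\infty\|\nabla u\|_\infty\,dt$. One therefore wants global $L^1$-in-time estimates for \eqref{linear} when $\rho$ is neither continuous nor close to a constant.

For the Laplacian, Gaussian bounds for the fundamental solution of \eqref{linear} are due to McIntosh and Nahmod \cite{MN}; see also Duong and Ouhabaz \cite{DO}. Xu \cite[Theorem~3.3]{Xu} obtained Gaussian $C^{1,\gamma}$ bounds for the Lam\'e system when $n\in\{2,3\}$. That proof follows Davies \cite{Dav87,Dav95}. It conjugates the semigroup by exponential weights and estimates the conjugated solution, its time derivative and its image under $\cL$, first in $L^2$ and then in $L^\infty$. The kernel, its gradient and the H\"older seminorms are treated in turn, and the restriction on $n$ comes from the embedding $H^2\subset L^\infty$. Maximal $L^1$ regularity \cite[Theorem~5.3]{Xu} is then obtained, as in \cite{Xu0}, by extrapolating the semigroup to abstract completions and identifying these spaces and the new generators. We know of no other proof of these two theorems.

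We reprove both, for all $n\ge2$, as Theorems \ref{thm:gauss} and \ref{thm:maxreg}. The proof of the first rests on the fact that \emph{no derivative needs a weighted estimate}. Far from the support of its initial value, a solution is exponentially small in $L^2$, by the basic energy inequality. It is also bounded in $W^{2,q}$ for every finite $q\ge2$, by an elliptic bootstrap with no weights. So it is exponentially small in $C^{1,\gamma}$, jointly in space and time. Using this statement twice gives all the kernel bounds at once. For the second theorem we prove a single estimate, \eqref{key}, for functions in $L^p$. Applied to $u$ it gives the negative indices, and applied to $\partial_tu$ it gives the positive ones. The abstract theory of \cite[Section~4]{Xu} is neither used nor reproved.

The ingredients have precedents. The $L^2$ off-diagonal estimate goes back to Gaffney \cite{Ga} and Davies \cite{Dav87}. Elliptic regularity was used to obtain heat kernel bounds by Auscher \cite{Au} and, through estimates of time derivatives, by Kim \cite{Kim}. Coulhon and Sikora \cite{CS} showed, by the Phragm\'en--Lindel\"of theorem, that the $L^2$ off-diagonal estimate upgrades uniform bounds to Gaussian ones. We use the Gagliardo--Nirenberg inequality for that purpose; a similar trade of regularity for decay appears, for the H\"older seminorms only, in \cite[Lemma~3.7]{Xu}. The proof of \eqref{key} is a dyadic form of the argument of Da Prato and Grisvard \cite{DPG} and of the two-way bound in \cite[Lemma~4.6]{Xu}. It is also close to Danchin's dynamic interpolation \cite{Dan24}.

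Section \ref{sec:pre} lists the textbook facts that we need. The kernel bounds are proved in Section \ref{sec:gauss} and maximal regularity in Section \ref{sec:maxreg}. Section \ref{sec:flow} recalls how the latter applies to \eqref{flow}.

\medskip
\noindent\textbf{Notations:} Throughout, $n\ge2$, and $\rho$ is a measurable function on $\R^n$ with
\begin{equation}\label{rho}
m\le\rho\le 1/m\quad\text{a.e.}
\end{equation}
for some $m\in(0,1]$. We put $b=1/\rho$. Function spaces consist of $\R^n$-valued functions unless the context says otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle f,g\rangle_\rho=\int f\cdot g\,\rho\,dx$, and $\|f\|_\rho^2=\langle f,f\rangle_\rho$. The ball of center $x$ and radius $R$ is $B_R(x)$. Positive constants $C,c$ depend only on $n,m,\mu,\lambda$ and the exponents in the statement at hand, unless more is indicated.

\section{Preliminaries}\label{sec:pre}

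\subsection{The Lam\'e operator and its semigroup}
Let $(Dw)_{ij}=\partial_jw^i$ and $\Sigma(M)=\mu M+(\lambda+\mu)(\tr M)I$. Then $\cL w=\divg\Sigma(Dw)$, with the divergence taken row by row, and the bilinear form $\Sigma(M):N$ is symmetric. The symbol of $-\cL$ has eigenvalues $\mu|\xi|^2$ and $\nu|\xi|^2$. Plancherel's theorem therefore gives
\begin{equation}\label{positive}
\int\Sigma(Dw):Dw\,dx\ge0,\qquad w\in H^1.
\end{equation}
By Mikhlin's theorem, if $1<q<\infty$ and $w,\cL w\in L^q$, then
\begin{equation}\label{elliptic}
\|w\|_{W^{2,q}}\le C(\|w\|_q+\|\cL w\|_q).
\end{equation}

Since $\langle b\cL f,g\rangle_\rho=\int\cL f\cdot g\,dx$, the operator $b\cL$ with domain $H^2$ is self-adjoint and nonpositive for $\langle\cdot,\cdot\rangle_\rho$. Let $\cT_t=e^{tb\cL}$. By the spectral theorem, for $f\in L^2$ the function $u(t)=\cT_tf$ belongs to $C([0,\infty);L^2)\cap C^\infty((0,\infty);H^2)$, solves $\rho\partial_tu=\cL u$, and satisfies
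\begin{equation}\label{spectral}
\|\partial_t^ku(t)\|_2\le C_kt^{-k}\|f\|_2,\qquad k\ge0.
\end{equation}
Also, $\cT_tb$ is symmetric for the unweighted inner product.

\subsection{An interpolation inequality}
Put $Q_x=(\frac14,1)\times B_1(x)\subset\R^{n+1}$. In norms on $Q_x$, time is treated like any other variable. Given $\gamma\in(0,1)$, fix a finite $q>(n+1)/(1-\gamma)$. The Gagliardo--Nirenberg inequality provides $\theta\in(0,1)$ such that
\begin{equation}\label{GN}
\|u\|_{C^{1,\gamma}(Q_x)}\le C\|u\|_{L^2(Q_x)}^{\theta}\|u\|_{W^{2,q}(Q_x)}^{1-\theta}.
\end{equation}
To see this, extend $u$ to $\R^{n+1}$ by Stein's operator \cite[Chapter~VI]{St} and mollify at scale $\varepsilon\le1$. Morrey's embedding bounds the left side by
\[
C\varepsilon^{-2-(n+1)/2}\|u\|_{L^2(Q_x)}+C\varepsilon^{1-\gamma-(n+1)/q}\|u\|_{W^{2,q}(Q_x)},
\]
and one optimizes in $\varepsilon$.

\subsection{Homogeneous Besov spaces}
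We follow \cite[Chapter~2]{BCD} and take $1<p<\infty$. Let $\ddj$ be the homogeneous dyadic blocks, and let $\Pi_N=\sum_{|j|\le N}\ddj$. The space $\dot B^\sigma_{p,1}$ consists of the tempered distributions $w=\sum_j\ddj w$ for which
\[
\|w\|_{\dot B^\sigma_{p,1}}=\sum_{j\in\mathbb Z}2^{j\sigma}\|\ddj w\|_p
\]
is finite. It is complete when $\sigma\le n/p$. The operators $\Pi_N$ map both $L^p$ and $\dot B^\sigma_{p,1}$ boundedly into $W^{2,p}\cap\dot B^\sigma_{p,1}$, and they converge strongly to the identity on each of the two spaces. Bernstein's inequality for homogeneous multipliers \cite[Lemma~2.2]{BCD} gives
\begin{equation}\label{bernstein}
\|\cL^{\pm1}\ddj w\|_p\le C2^{\pm2j}\|\ddj w\|_p.
\end{equation}
We write $\rho\in\mathscr M(\dot B^\sigma_{p,1})$ if multiplication by $\rho$ is bounded on $L^p\cap\dot B^\sigma_{p,1}$ for the Besov norm. It then extends to $\dot B^\sigma_{p,1}$ by density.

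\section{Bounds of the fundamental matrix}\label{sec:gauss}

The following theorem contains \cite[Theorem~3.3]{Xu}.

\begin{theorem}\label{thm:gauss}
Let $n\ge2$ and assume \eqref{rho}. For $t>0$, the operator $\cT_tb$ has a continuous kernel $S_t(x,y)=S_t(y,x)^{\intercal}$. For every $\gamma\in(0,1)$, this kernel is of class $C^{1,\gamma}$ in $x$ and in $y$. For all $t>0$ and $x,y\in\R^n$,
\begin{equation}\label{G1}
|S_t(x,y)|+\sqrt t\,|\nabla_xS_t(x,y)|+t|\partial_tS_t(x,y)|\le\frac{C_1}{t^{n/2}}\exp\Big\{-\frac{|x-y|^2}{C_1t}\Big\}.
\end{equation}
If $2|h|\le\sqrt t$, then
\begin{multline}\label{G2}
|\nabla_xS_t(x+h,y)-\nabla_xS_t(x,y)|+|\nabla_xS_t(x,y+h)-\nabla_xS_t(x,y)|\\
\le\Big(\frac{|h|}{\sqrt t}\Big)^\gamma\frac{C_2}{t^{(n+1)/2}}\exp\Big\{-\frac{|x-y|^2}{C_2t}\Big\}.
\end{multline}
Here $C_1=C_1(n,m,\mu,\lambda)$ and $C_2=C_2(n,m,\mu,\lambda,\gamma)$.
\end{theorem}

In the next three lemmas, $f\in L^2$ and $u(t)=\cT_tf$.

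\begin{lemma}\label{lem:smooth}
For every $q\in[2,\infty)$ and every integer $k\ge0$,
\[
\sup_{t\ge1/4}\|\partial_t^ku(t)\|_{W^{2,q}}\le C\|f\|_2.
\]
\end{lemma}

\begin{proof}
Call $q$ good if $\sup_{t\ge1/4}\|\partial_t^ku(t)\|_q\le C_{k,q}\|f\|_2$ for all $k$. By \eqref{spectral}, $2$ is good. Since $\cL\partial_t^ku=\rho\,\partial_t^{k+1}u$, the inequality \eqref{elliptic} proves the lemma for every good $q$. Sobolev's embedding then shows that every finite $r\ge q$ with $1/q-1/r\le2/n$ is good too. Any exponent in $[2,\infty)$ is reached in finitely many such steps.
\end{proof}

\begin{lemma}\label{lem:gaffney}
If $R\ge0$ and $f=0$ on $B_R(x)$, then
\[
\|u(t)\|_{L^2(B_1(x))}\le Ce^{-cR^2}\|f\|_2,\qquad 0<t\le1.
\]
\end{lemma}

\begin{proof}
For $\alpha\ge0$ put $\psi(z)=\alpha(R-|z-x|)_+$ and $w=e^\psi u$, so that $w(0)=f$. Let $M=w\otimes\nabla\psi$. Test the equation with $e^{2\psi}u\in H^1$. The mixed terms cancel by symmetry, and \eqref{positive} gives
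\[
\frac12\frac{d}{dt}\|w\|_\rho^2=-\int\Sigma(Dw-M):(Dw+M)\le\int\Sigma(M):M\le\kappa\alpha^2\|w\|_\rho^2,
\]
where $\kappa=\max(\mu,\nu)/m$. Hence $\|w(t)\|_\rho\le e^{\kappa\alpha^2}\|f\|_\rho$ for $t\le1$. On $B_1(x)$ we have $\psi\ge\alpha(R-1)_+$. Choosing $\alpha=(R-1)_+/(2\kappa)$, we obtain
\[
\|u(t)\|_{L^2(B_1(x))}\le Ce^{-(R-1)_+^2/(4\kappa)}\|f\|_2.
\]
Finally, $(R-1)_+^2\ge R^2/2-1$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\gamma\in(0,1)$. If $R\ge0$ and $f=0$ on $B_R(x)$, then
\[
\|u\|_{C^{1,\gamma}(Q_x)}\le Ce^{-cR^2}\|f\|_2.
\]
\end{lemma}

\begin{proof}
In \eqref{GN}, bound the first factor by Lemma \ref{lem:gaffney}, and the second by Lemma \ref{lem:smooth} with $k=0,1,2$.
\end{proof}

Note that $R=0$ imposes no condition on $f$.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Lemma \ref{lem:local} and the Riesz representation theorem, there are $k_y^j\in L^2$ such that
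\[
(\cT_{1/2}f)^j(y)=\langle k_y^j,f\rangle_\rho,\qquad f\in L^2,\quad y\in\R^n,\quad 1\le j\le n.
\]
Let $g$ be either $k_y^j$ or $(k_{y+h}^j-k_y^j)/|h|$, where $0<|h|\le\frac12$. In both cases $|\langle g,f\rangle_\rho|$ is at most a constant times the $C^1(Q_y)$ norm of $\cT_tf$. Take $f=g\mathbf 1_{\R^n\setminus B_R(y)}$. Lemma \ref{lem:local} gives $\|f\|_\rho^2\le Ce^{-cR^2}\|f\|_2$, that is,
\begin{equation}\label{tail}
\|g\|_{L^2(\R^n\setminus B_R(y))}\le Ce^{-cR^2},\qquad R\ge0.
\end{equation}
Now let $R=|x-y|/2$ and split $g$ into its parts inside and outside $B_R(y)$. By \eqref{tail}, the inner part has $L^2$ norm at most $C$ and the outer part has $L^2$ norm at most $Ce^{-cR^2}$. The inner part vanishes on $B_R(x)$. Applying Lemma \ref{lem:local} to each part, we get
\begin{equation}\label{all}
\|\cT_\tau g\|_{C^{1,\gamma}(Q_x)}\le Ce^{-c|x-y|^2},
\end{equation}
where $\tau$ is the time variable of $Q_x$.

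For $\frac14<\tau<1$, define $S^{ij}_{\tau+1/2}(x,y)=(\cT_\tau k_y^j)^i(x)$. By \eqref{all}, this function is Lipschitz in $x$ and in $y$. For $f\in L^2$,
\[
(\cT_{\tau+1/2}bf)^j(y)=\langle k_y^j,\cT_\tau bf\rangle_\rho=\langle\cT_\tau k_y^j,bf\rangle_\rho=\sum_i\int S^{ij}_{\tau+1/2}(x,y)f^i(x)\,dx.
\]
Since $\cT_tb$ is symmetric, it follows that $S_t$ is its kernel and that $S_t(x,y)=S_t(y,x)^\intercal$, for $\frac34<t<\frac32$.

At $t=1$, the first choice of $g$ in \eqref{all} gives \eqref{G1}, on taking $\gamma=\frac12$. It also bounds the first term in \eqref{G2}. The second choice bounds the second term, even with $|h|$ in place of $|h|^\gamma$. Regularity in $y$ follows by symmetry.

Finally, for $r>0$ the density $\rho(r\,\cdot)$ satisfies \eqref{rho} with the same $m$. If $\widetilde S$ denotes its kernel, then $\cT_{r^2t}b$ has the kernel $r^{-n}\widetilde S_t(x/r,y/r)$. This gives the theorem for all positive times.
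\end{proof}

\section{Maximal $L^1$ regularity}\label{sec:maxreg}

Fix $p\in(1,\infty)$. We first record what Theorem \ref{thm:gauss} says in $L^p$.

\begin{lemma}\label{lem:Lp}
The operators $\cT_t$ extend to a $C_0$ semigroup on $L^p$. For $g\in L^p$ and $t>0$ we have $\cT_tg\in W^{2,p}$, $\partial_t\cT_tg=b\cL\cT_tg$, and
\begin{equation}\label{Lp}
\|\cT_tg\|_p+t\|\cL\cT_tg\|_p\le C\|g\|_p.
\end{equation}
If $g\in W^{2,p}$, then $\partial_t\cT_tg=\cT_tb\cL g$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty$. The operators $\cT_t$ and $b\cL\cT_t=\partial_t\cT_t$ have kernels $S_t(x,y)\rho(y)$ and $\partial_tS_t(x,y)\rho(y)$. So \eqref{Lp} follows from \eqref{G1} and Young's inequality. The $L^2$ theory gives
\[
\cT_tg-g=\int_0^t\cT_\tau b\cL g\,d\tau,\qquad b\cL\cT_tg=\cT_tb\cL g.
\]
In particular $\|\cT_tg-g\|_p\le Ct\|\cL g\|_p$. By density, the semigroup is strongly continuous, \eqref{Lp} holds on $L^p$, and the two identities hold on $W^{2,p}$. By \eqref{elliptic}, $\cT_t$ maps $L^p$ into $W^{2,p}$, and the semigroup law gives the rest.
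\end{proof}

The next estimate uses no assumption on $\rho$ other than \eqref{rho}.

\begin{lemma}\label{lem:key}
For $0<s<2$ and $h\in L^p$,
\begin{equation}\label{key}
\int_0^\infty\|\cT_t(bh)\|_{\dot B^s_{p,1}}\,dt\le C\|h\|_{\dot B^{s-2}_{p,1}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_j(t)=\min(1,2^{-2j}t^{-1})$. We have
\[
\ddj\cT_tg=\cL^{-1}\ddj(\cL\cT_tg),\qquad \cT_t(b\ddj h)=b\cL\cT_t(\cL^{-1}\ddj h).
\]
So \eqref{Lp} and \eqref{bernstein} give
\[
\|\ddj\cT_tg\|_p\le C\omega_j(t)\|g\|_p,\qquad\|\cT_t(b\ddj h)\|_p\le C\omega_j(t)\|\ddj h\|_p.
\]
Summing the first bound against $2^{js}$ yields $\|\cT_tg\|_{\dot B^s_{p,1}}\le Ct^{-s/2}\|g\|_p$. Write $\cT_t=\cT_{t/2}\cT_{t/2}$ and $h=\sum_j\ddj h$, and use the second bound. This gives
\[
\|\cT_t(bh)\|_{\dot B^s_{p,1}}\le C\sum_jt^{-s/2}\omega_j(t)\|\ddj h\|_p.
\]
It remains to observe that $\int_0^\infty t^{-s/2}\omega_j(t)\,dt=C_s2^{j(s-2)}$.
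\end{proof}

\begin{remark}
For $n<p<\infty$, take $s=1+n/p$ and use $\dot B^{n/p}_{p,1}\subset L^\infty$. Under \eqref{rho} alone, every $u_0\in L^p$ then satisfies
\[
\int_0^\infty\|\nabla\cT_tu_0\|_\infty\,dt\le C\|\rho u_0\|_{\dot B^{n/p-1}_{p,1}}.
\]
\end{remark}

Let $V=\dot B^\sigma_{p,1}$. A \emph{strong solution} of \eqref{linear} on $[0,T)$ is a function $u\in C([0,T);V)$ with $\partial_tu,\cL u\in L^1_{\rm loc}([0,T);V)$ that satisfies the equation for a.e.\ $t$ and has $u(0)=u_0$. Put
\[
\|u\|_{E_T}=\|u\|_{L^\infty(0,T;V)}+\|\partial_tu\|_{L^1(0,T;V)}+\|\cL u\|_{L^1(0,T;V)}.
\]
The cases $\sigma>0$ and $\sigma<0$ below contain the two parts of \cite[Theorem~5.3]{Xu}, for the Laplacian as well as for the Lam\'e operator.

\begin{theorem}\label{thm:maxreg}
Let $n\ge2$, $1<p<\infty$, $0<|\sigma|<2$, $\sigma\le n/p$ and $T\in(0,\infty]$. Assume \eqref{rho} and $\rho,b\in\mathscr M(V)$. For all $u_0\in V$ and $f\in L^1(0,T;V)$, the problem \eqref{linear} has a unique strong solution, and
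\begin{equation}\label{MR}
\|u\|_{E_T}\le C\big(\|u_0\|_V+\|f\|_{L^1(0,T;V)}\big).
\end{equation}
The constant depends only on $n,p,\sigma,m,\mu,\lambda$ and the multiplier norms of $\rho$ and $b$.
\end{theorem}

\begin{proof}
Let $Y=L^p\cap V$. A $Y$-valued function that is measurable in $L^p$ is also measurable in $V$, being the pointwise limit of its images under $\Pi_N$.

\emph{Step 1: the homogeneous equation.} Let $g\in Y$ and $u=\cT_tg$. We claim that
\begin{equation}\label{hom}
\|u\|_{E_\infty}\le C\|g\|_V.
\end{equation}
We have $\rho\partial_tu=\cL u$ and $u(t)=g+\int_0^t\partial_\tau u\,d\tau$. So it suffices to bound either $\cL u$ or $\partial_tu$ in $L^1(\R_+;V)$, and continuity of $u$ in $V$ then follows too.

If $\sigma<0$, then \eqref{key} with $s=\sigma+2$ and $h=\rho g$ bounds $\cL u$. If $\sigma>0$ and $g\in W^{2,p}$, then \eqref{key} with $s=\sigma$ and $h=\cL g$ bounds $\partial_tu=\cT_t(b\cL g)$. For general $g\in Y$, apply this to $\Pi_Ng$ and use Fatou's lemma, noting that $\partial_t\cT_t\Pi_Ng\to\partial_t\cT_tg$ in $L^p$ for each $t>0$.

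\emph{Step 2: existence.} Suppose first that $u_0\in Y$ and $f\in L^1(0,T;Y)$. Put
\begin{equation}\label{duhamel}
u(t)=\cT_tu_0+\int_0^t\cT_{t-\tau}bf(\tau)\,d\tau.
\end{equation}
By \eqref{hom}, the function $(t,\tau)\mapsto\cL\cT_{t-\tau}bf(\tau)$ is integrable in $V$ over $\{0<\tau<t<T\}$, with norm at most $C\|f\|_{L^1(0,T;V)}$. Insert
\[
\cT_{t-\tau}bf(\tau)=bf(\tau)+\int_\tau^tb\cL\cT_{t'-\tau}bf(\tau)\,dt'
\]
into \eqref{duhamel}. Fubini's theorem gives $\partial_tu=bf+b\cL u$, where
\[
\cL u(t)=\cL\cT_tu_0+\int_0^t\cL\cT_{t-\tau}bf(\tau)\,d\tau.
\]
Thus $u$ is a strong solution and satisfies \eqref{MR}. For general data, the solutions with data $(\Pi_Nu_0,\Pi_Nf)$ form a Cauchy sequence for $\|\cdot\|_{E_T}$. Since $V$ is complete, they converge to a strong solution satisfying \eqref{MR}.

\emph{Step 3: uniqueness.} Let $u$ be a strong solution with zero data, and let $T'<T$. Then $w_N=\Pi_Nu$ belongs to $W^{1,1}(0,T';W^{2,p})$ and vanishes at $t=0$. The function
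\[
f_N:=\rho\partial_tw_N-\cL w_N=\rho\,\Pi_N\partial_tu-\Pi_N\cL u
\]
belongs to $L^1(0,T';Y)$, and it tends to $\rho\partial_tu-\cL u=0$ in $L^1(0,T';V)$. By Lemma \ref{lem:Lp},
\[
\frac{d}{d\tau}\big[\cT_{t-\tau}w_N(\tau)\big]=\cT_{t-\tau}bf_N(\tau)\quad\text{in }L^p.
\]
So $w_N$ is given by \eqref{duhamel} with data $(0,f_N)$. Step 2 yields $\|w_N\|_{E_{T'}}\to0$, and hence $u=0$.
\end{proof}

\section{An application to pressureless flows}\label{sec:flow}

For completeness we show how Theorem \ref{thm:maxreg} gives \cite[Theorem~6.3]{Xu}. The argument is the fixed point scheme of \cite{DM,Dan14,Xu}, and we claim no novelty for it.

Let $v$ be the Lagrangian velocity and $F_v=I+\int_0^tDv\,d\tau$ the differential of the flow. By Piola's identity, the Lagrangian form of \eqref{flow} with data $(\rho_0,u_0)$ is
\begin{equation}\label{lagr}
\rho_0\partial_tv-\cL v=\divg G(v),\qquad v(0)=u_0,
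\end{equation}
where $G(v)=\Sigma(Dv\,F_v^{-1})\cof F_v-\Sigma(Dv)$.

\begin{theorem}\label{thm:flow}
Let $n\ge2$, $\max(1,n/3)<p<2n$, $p\ne n$, and $V=\dot B^{n/p-1}_{p,1}$. Let $\rho_0$ satisfy \eqref{rho}, with $\rho_0,\rho_0^{-1}\in\mathscr M(V)$. There is $c>0$, depending only on $n,p,m,\mu,\lambda$ and the two multiplier norms, with the following property. If $\|u_0\|_V\le c$, then \eqref{lagr} has a unique global strong solution with $\|v\|_{E_\infty}<\infty$, and $\|v\|_{E_\infty}\le C\|u_0\|_V$.
\end{theorem}

\begin{proof}
The space $Z=\dot B^{n/p}_{p,1}$ is a Banach algebra \cite[Chapter~2]{BCD}, the operator $\divg$ maps $Z$ into $V$, and
\[
\|F_v-F_w\|_{L^\infty(0,T;Z)}\le\|D(v-w)\|_{L^1(0,T;Z)}\le C\|v-w\|_{E_T}.
\]
The entries of $G(v)$ are linear in $Dv$. Their coefficients are power series in $F_v-I$ with no constant term and a positive radius of convergence. Hence, for small $r$ and every $T$,
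\[
\|\divg(G(v)-G(w))\|_{L^1(0,T;V)}\le Cr\|v-w\|_{E_T}\quad\text{if }\|v\|_{E_T},\|w\|_{E_T}\le r.
\]
Let $\Phi(v)$ solve \eqref{linear} with $\rho=\rho_0$ and $f=\divg G(v)$. By Theorem \ref{thm:maxreg}, we can fix $r$, independent of $T$, so that $\Phi$ is $\frac12$-Lipschitz on the ball of radius $r$. Choose $c$ so that $\|\Phi(0)\|_{E_\infty}\le r/4$. Then $\Phi$ has a fixed point $v$ with $\|v\|_{E_\infty}\le2\|\Phi(0)\|_{E_\infty}\le r/2$.

If $w$ is another solution, then $T\mapsto\|w\|_{E_T}$ is continuous and starts below $r$. As long as it is at most $r$, the contraction gives $w=v$ on $[0,T)$, so it is in fact at most $r/2$. Therefore $w=v$ for all time.
\end{proof}

\begin{remark}
The Eulerian solution is $(\rho,u)=(\rho_0/\det F_v,\,v)\circ X^{-1}$, where $X(t,y)=y+\int_0^tv(\tau,y)\,d\tau$. The passage between the two formulations does not involve the linear theory. It is the change of variables of \cite{DM,Dan14}, which \cite{Xu} invokes to deduce its Theorem~6.1 from its Theorem~6.3, and we do not repeat it.
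\end{remark}

\end{document}
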